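\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\MS}{\operatorname{MS}}
\newcommand{\congsymp}{\cong_{\mathrm{symp}}}

\title[Symplectizations and the slice--Bennequin inequality]
{The Three-Dimensional Symplectization Question and the Slice--Bennequin Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

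\begin{document}

\begin{abstract}
We prove that the symplectization of a closed contact three-manifold
determines whether the slice--Bennequin inequality holds in it.
Consequently, a contact three-manifold that shares its symplectization with
an overtwisted one is either contactomorphic to it or a tight counterexample
to a conjecture of Hedden and Raoux. This reduces the tight--overtwisted case
of the symplectization question, on all closed three-manifolds, to a genus
bound for smooth surfaces. The proof uses a Donaldson divisor to carry
transverse links through an arbitrary Liouville cobordism, and needs no
nonvanishing Floer invariant. The conjecture itself is not proved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All contact three-manifolds below are closed and connected, and their contact
structures are positive and cooriented. For $\xi=\ker\alpha$ we write
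\[
  S(Y,\xi)=\bigl(\R_t\times Y,\ d(e^t\alpha)\bigr)
\]
for the symplectization. Courte showed that in dimensions at least five a
contact manifold cannot always be recovered from its symplectization
\cite{Courte}. The three-dimensional case is Problem~40 of \cite{MS}.

\begin{question}[Three-dimensional symplectization question]\label{q:main}
Does $S(Y_0,\xi_0)\congsymp S(Y_1,\xi_1)$ imply that $(Y_0,\xi_0)$ and
$(Y_1,\xi_1)$ are contactomorphic?
\end{question}

Iida proved that it does when both structures are overtwisted \cite{Iida1}.
The next problem is to decide whether a tight structure can share its
symplectization with an overtwisted one. Iida excluded this on several
classes of manifolds by means of fillability, Floer contact invariants and
classification theorems \cite{Iida2}. These tools do not separate overtwisted
structures from tight ones whose contact invariants vanish.

Hedden and Raoux proposed a four-dimensional test that should separate them
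in every case \cite{HR}. We say that $(Y,\xi)$ \emph{satisfies the
slice--Bennequin inequality} if
\begin{equation}\label{eq:SB}
  \slk(K,[F])\le-\chi(F)
\end{equation}
for every compact oriented smooth surface $F\subset(-\infty,0]\times Y$
without closed components whose boundary is a positively transverse link
$K\subset\{0\}\times Y$. Transverse push-off and Legendrian approximation
show that this is equivalent to the Legendrian formulation in \cite{HR}.
Every overtwisted structure violates \eqref{eq:SB}. The
\emph{Hedden--Raoux conjecture} \cite[Conjecture~1]{HR} asserts that every
tight structure satisfies it.

The inequality refers to links in one particular slice of the
symplectization, and a symplectomorphism need not respect either the slices
or the Liouville field. Our main result is that the inequality is
nevertheless intrinsic.

\begin{theorem}[Slice--Bennequin rigidity]\label{thm:main}
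Suppose that $S(Y_0,\xi_0)\congsymp S(Y_1,\xi_1)$, by a symplectomorphism
that need not be exact. Then $(Y_0,\xi_0)$ satisfies the slice--Bennequin
inequality if and only if $(Y_1,\xi_1)$ does. More precisely, the same
integers occur as $\slk(K,[F])+\chi(F)$ for the two contact manifolds.
\end{theorem}

\begin{corollary}[One overtwisted structure]\label{cor:ot}
Suppose that $S(Y_0,\xi_0)\congsymp S(Y_1,\xi_1)$ and that $\xi_1$ is
overtwisted. Then exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The two contact manifolds are contactomorphic.
\item The structure $\xi_0$ is tight and is a counterexample to the
Hedden--Raoux conjecture.
\end{enumerate}
In both cases the invariant $\widehat c\in\widehat{HF}$, with $\Z/2$
coefficients, vanishes for every finite cover of $(Y_0,\xi_0)$.
\end{corollary}

This falls short of a full answer to Question~\ref{q:main}. We do not exclude
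alternative~(ii), and we do not treat pairs of tight structures. What we show
is that the Hedden--Raoux inequality for $\xi_0$ is the only missing input in
the tight--overtwisted case.

To prove Theorem~\ref{thm:main}, one wants to move a transverse link from a
slice of one product structure to a slice of the other. The region between
the slices is not known to be Weinstein, so a Liouville flow may trap part of
the link however the link is perturbed. The following result replaces the
flow. Admissible cobordisms, which include all Liouville cobordisms with
connected concave end, and the defect $\delta$ are defined in
Section~\ref{sec:conventions}. The equation $\delta=0$ is the relative
adjunction formula.

\begin{theorem}[Transport of transverse links]\label{thm:transport}
Let $W$ be an admissible cobordism from $(M_-,\xi_-)$ to $(M_+,\xi_+)$, and
let $T\subset M_-$ be a null-homologous transverse link. There is a surface
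cobordism $\Sigma\subset W$ from $T$ to a transverse link in $M_+$ such that
$\delta(\Sigma)=0$ and every component of $\Sigma$ meets $M_+$.
\end{theorem}

The closest earlier results are the following. Mrowka and Rollin obtained
adjunction inequalities at a convex boundary from nonvanishing
Seiberg--Witten invariants \cite{MR}. Hedden and Raoux proved \eqref{eq:SB}
when $\widehat c(\xi)\ne0$ \cite[Theorem~1]{HR}. Etnyre and Golla constructed
symplectic surfaces with prescribed concave boundary in suitably chosen caps
\cite{EG}; in Theorem~\ref{thm:transport} the cobordism is given in advance.
Our analytic input is Donaldson's construction \cite{Don}, in the relative
form due to Mohsen \cite{Mohsen}. Its use along contact hypersurfaces goes
back to \cite{IMP,Presas}, and the phase estimate in Lemma~\ref{lem:phase} is
the one behind the Giroux--Mohsen construction of open books \cite{Giroux}.

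\subsection*{Outline of the proof}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The number $\slk+\chi$ extends to an additive invariant $\delta$ of
surface cobordisms, and $\delta$ vanishes on symplectic ones.

\item Mohsen's theorem gives a symplectic surface $Z=s^{-1}(0)\subset W$ with
transverse boundary at both ends. We have no control over the link type of
its lower boundary $B$.

\item The phase $\theta=\arg s$ increases along a vector field on $M_-$ that
is transverse to $\xi_-$ and tangent to $T$.

\item Let $f\colon M_-\setminus T\to S^1$ be dual to a Seifert surface. For
large $n$, the equation $e^{in\theta}=f$ defines a cobordism of defect zero
from $T$ to an $n$-strand cable of $B$. This cable is the entire lower
boundary of an unbranched symplectic cable of $Z$. The union of the two
surfaces therefore has lower boundary exactly $T$.

\item A symplectomorphism places a negative half of one symplectization
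inside a negative half of the other. Attaching the surface from~(iv) to a
surface bounded by $T$ proves Theorem~\ref{thm:main}.
\end{enumerate}

\subsection*{Organization of the paper}
Section~\ref{sec:conventions} introduces the defect.
Section~\ref{sec:divisor} constructs the divisor and estimates its phase.
Theorem~\ref{thm:transport} is proved in Section~\ref{sec:transport}, and
Theorem~\ref{thm:main} and Corollary~\ref{cor:ot} in Section~\ref{sec:main}.
Section~\ref{sec:scope} treats Liouville concordances and compares the result
with higher dimensions.

\section{Conventions and preliminary facts}\label{sec:conventions}

Links are oriented, and \emph{transverse} always means positively transverse
when applied to a link. Surfaces are smooth, compact and oriented.

\subsection{Cobordisms}

A \emph{contact hypersurface} in a symplectic four-manifold $(X,\omega)$ is a
closed hypersurface $M$ together with a transverse Liouville field defined
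near $M$. The field coorients $M$ and induces a contact structure $\xi$.
There is a symplectic splitting
\begin{equation}\label{eq:splitting}
  TX|_M=\xi^\omega\oplus\xi,
\end{equation}
where $\xi^\omega$ is trivialized by the Liouville and Reeb fields.

\begin{definition}
Let $(X,d\lambda)$ be an exact symplectic four-manifold without boundary. An
\emph{admissible cobordism} from $M_-$ to $M_+$ is a compact domain
$W\subset X$ bounded by disjoint contact hypersurfaces $M_-$ and $M_+$ with
the following properties. The Liouville fields point inward along $M_-$ and
outward along $M_+$. The hypersurface $M_-$ is connected, and its Liouville
field is the one dual to $\lambda$.
\end{definition}

The local primitive near $M_+$ is not required to agree with $\lambda$. For
this reason no exactness hypothesis is needed in Theorem~\ref{thm:main}.

\subsection{The defect of a surface}

Consider a region in a symplectic four-manifold with lower boundary $M_-$ and
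upper boundary $M_+$, both contact hypersurfaces. We allow $M_-$ to be empty.
A \emph{surface cobordism} from $K_-$ to $K_+$ is an embedded surface
$\Sigma$ in this region that meets the boundary transversely and exactly in
\[
  \partial\Sigma=K_+\sqcup(-K_-),
\]
where $K_\pm\subset M_\pm$ are transverse links.

Along $\partial\Sigma$ we have $TX=T\Sigma\oplus\xi$ as oriented bundles, so
the normal bundle of $\Sigma$ is identified there with $\xi$. Choose a
trivialization $\tau$ of $\xi|_{\partial\Sigma}$. It defines a relative
normal Euler number $e_\tau(\Sigma)$. Through \eqref{eq:splitting}, it also
defines a relative first Chern number $c_\tau(\Sigma)$ of $TX|_\Sigma$.

\begin{definition}
The \emph{defect} of $\Sigma$ is
\[
  \delta(\Sigma)=\chi(\Sigma)+e_\tau(\Sigma)-c_\tau(\Sigma).
\]
\end{definition}

A change of $\tau$ changes $e_\tau$ and $c_\tau$ by the same integer, so
$\delta$ is well defined. Suppose that two surface cobordisms lie on opposite
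sides of a contact hypersurface and meet it in the same link. After a small
isotopy their union is smooth. Using a common $\tau$ along the link gives
\begin{equation}\label{eq:additive}
  \delta(\Sigma\cup\Sigma')=\delta(\Sigma)+\delta(\Sigma').
\end{equation}

\begin{lemma}[Defect in a product]\label{lem:product}
Suppose that the region below a contact hypersurface $M$ is diffeomorphic to
$(-\infty,0]\times M$. If $F$ is a surface in this region with transverse
boundary $K\subset M$ and no closed components, then
\[
  \delta(F)=\slk(K,[F])+\chi(F).
\]
\end{lemma}

\begin{proof}
Let $p$ be the projection to $M$. By homotopy invariance, $TX$ is isomorphic
over the region to $p^*(\xi^\omega\oplus\xi)$ as a symplectic vector bundle,
by an isomorphism extending \eqref{eq:splitting}. Since $F$ has no closed
components, we may choose a $\tau$ that extends to a trivialization of
$p^*\xi$ over $F$. Then $c_\tau(F)=0$. The number $e_\tau(F)$ is the
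intersection number of $F$ with a push-off bounded by the $\tau$-push-off
$K^\tau$ of $K$. This equals the intersection number of $K^\tau$ with $p(F)$
in $M$, which is the definition of $\slk(K,[F])$.
\end{proof}

\begin{lemma}[Symplectic surfaces]\label{lem:symplectic}
If $\omega$ restricts to a positive area form on a surface cobordism
$\Sigma$, then $\delta(\Sigma)=0$.
\end{lemma}

\begin{proof}
We have $TX|_\Sigma=T\Sigma\oplus(T\Sigma)^\omega$, and the second summand is
the normal bundle. It remains to compare the trivializations along the
boundary. There $T\Sigma$ is the graph of a linear map
$A\colon\xi^\omega\to\xi$. Positivity of $\omega$ means that $1+\det A>0$.
For $0\le u\le1$ we then have $1+u^2\det A>0$. Hence the graphs of $uA$
deform $T\Sigma$ to $\xi^\omega$ through symplectic planes complementary to
$\xi$. This deformation takes the positive tangent direction of the link to
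the Reeb direction, and it respects the identification of the normal bundle
with $\xi$. Therefore $c_\tau(\Sigma)=\chi(\Sigma)+e_\tau(\Sigma)$.
\end{proof}

Let $G\subset(M,\xi)$ be an embedded surface with
$\partial G=K_+\sqcup(-K_-)$, where $K_\pm$ are transverse. Choose a smooth
function $h\colon G\to[a,b]$ with $h^{-1}(a)=K_-$ and $h^{-1}(b)=K_+$, and
with no critical points on $\partial G$. Its graph $\widehat G$ is a surface
cobordism in the part $[a,b]\times M$ of the symplectization.

\begin{lemma}[Surfaces transverse to a flow]\label{lem:graph}
If some vector field $V$ along $G$ is positively transverse both to $G$ and
to $\xi$, then $\delta(\widehat G)=0$.
\end{lemma}

\begin{proof}
Along $\partial G$, let $\tau$ be given by a vector in $TG\cap\xi$ pointing
out of $G$. Projection along $V$ is an orientation-preserving isomorphism
$TG\to\xi|_G$ that fixes this vector. The splitting \eqref{eq:splitting}
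extends over the symplectization, so the Poincar\'e--Hopf theorem gives
$c_\tau(\widehat G)=\chi(G)$.

The field $V$ is nowhere tangent to $\widehat G$, and so it gives a nowhere
zero normal section. Along the boundary, $V$ and $\tau$ are linearly
independent modulo the tangent line of the link. They therefore define the
same framing, and $e_\tau(\widehat G)=0$.
\end{proof}

\section{A Donaldson divisor and its phase}\label{sec:divisor}

\subsection{Mohsen's theorem}

Let $(X,\omega,J)$ be an almost K\"ahler manifold, not necessarily compact.
Let $L$ be a Hermitian line bundle with a unitary connection of curvature
$-2\pi i\omega$. We call a section $s$ of $L^k$ \emph{$C$-bounded} if
\[
  |\nabla^js|\le Ck^{j/2},\qquad
  |\nabla^j\bar\partial s|\le Ck^{j/2}\qquad(j=0,1,2).
\]
For a real linear map $u$ from a Euclidean space to a Hermitian line, put
$\MS(u)=\min_{|\ell|=1}|\ell\circ u|$, where $\ell$ ranges over real linear
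forms on the target. Thus $\MS(u)>0$ exactly when $u$ is surjective. Given a
subbundle $E$ of $TX$ over a subset $N$, we say that $s$ is
\emph{$\eta$-transverse along $E$} if
\[
  \max\bigl\{|s|,\ k^{-1/2}\MS(\nabla s|_E)\bigr\}\ge\eta
  \quad\text{on }N.
\]
Adding an $\eta/2$-bounded section leaves $s$ at least $\eta/2$-transverse.

\begin{theorem}[Mohsen]\label{thm:mohsen}
Let $N\subset X$ be a compact submanifold without boundary, and let
$C,\varepsilon>0$. There are $\eta>0$ and $k_0$ with the following property.
For every $k\ge k_0$ and every $C$-bounded section $s$ of $L^k$, there is an
$\varepsilon$-bounded section $s'$ such that $s+s'$ is $\eta$-transverse
along $TN$. If $N$ is a real hypersurface, the same holds with $TN\cap JTN$
in place of $TN$.
\end{theorem}

\begin{proof}[Source]
These are the rank-one cases of the theorems in Sections~1 and~2.2 of the
arXiv version of \cite{Mohsen}.
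\end{proof}

\subsection{The divisor}

Fix an admissible cobordism $W\subset(X,d\lambda)$ and a transverse link
$T\subset M_-$. Choose a compatible $J$ that preserves $\xi_\pm$ along
$M_\pm$. Take $L$ to be the trivial bundle with connection $d-2\pi i\lambda$.
Sections of $L^k$ are then complex functions, and
\begin{equation}\label{eq:connection}
  \nabla s=ds-2\pi ik\,s\lambda.
\end{equation}

\begin{lemma}\label{lem:section}
There are $C,\eta>0$ such that, for all large $k$, some $C$-bounded section
$s$ of $L^k$ is $\eta$-transverse along $TX|_W$, along $\xi_-$ and along
$\xi_+$, and satisfies $|s|\ge\eta$ on $T$.
\end{lemma}

\begin{proof}
Since $W$ has boundary, we first place it inside a closed submanifold. Give
$X\times\C$ the product almost K\"ahler structure and the primitive
$\lambda+x\,dy$. Let $W'\subset X$ be a compact domain containing $W$ in its
interior. Round the corners of
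\[
  \partial\bigl(W'\times[0,1]\bigr)\subset X\times\R\subset X\times\C
\]
to obtain a closed four-manifold $N$ that agrees with $X\times\{0\}$ near
$W\times\{0\}$. Apply Theorem~\ref{thm:mohsen} to $N$ and the zero section.
The submanifold $X\times\{0\}$ is complex and totally geodesic, so the
resulting section restricts to a bounded section on $X$. It is uniformly
transverse along $TX|_W$.

Next apply Theorem~\ref{thm:mohsen} in $X$, first to the hypersurface
$\partial W$ and then to $T$. At each step take $\varepsilon$ smaller than
half of the transversality constants already obtained. All constants are
independent of $k$. Because $T$ is one-dimensional, the restriction of
$\nabla s$ to its tangent line has $\MS=0$. Transversality along $T$
therefore means that $|s|\ge\eta$ there.
\end{proof}

Put $Z=s^{-1}(0)\cap W$, oriented as a zero set, and put $B=Z\cap M_-$.

\begin{proposition}\label{prop:divisor}
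For large $k$, the surface $Z$ is a symplectic surface cobordism from the
transverse link $B$ to a transverse link in $M_+$. Every component of $Z$
meets $M_+$.
\end{proposition}

\begin{proof}
Along $Z$ we have $ds=\nabla s$, $\MS(\nabla s)\ge\eta\sqrt k$ and
$|\bar\partial s|\le C$. Hence $Z$ is smooth, and its oriented tangent planes
are $O(k^{-1/2})$-close to complex lines. They are therefore symplectic.

Along $Z\cap M_\pm$, the same estimates show that $ds\colon\xi_\pm\to\C$ is
an orientation-preserving isomorphism. Thus $TZ$ is complementary to
$\xi_\pm$ and projects to $\xi_\pm^\omega$ preserving orientation. It follows
that $Z$ is transverse to $\partial W$. Its oriented boundary is positively
transverse to $\xi_+$ and negatively transverse to $\xi_-$, as required.

Suppose that a component $Z'$ misses $M_+$. Stokes' theorem then gives the
contradiction
\[
  0<\int_{Z'}d\lambda=-\int_{Z'\cap B}\lambda\le0.\qedhere
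\]
\end{proof}

\subsection{The phase along the concave boundary}

Write $\alpha=\lambda|_{M_-}$, and write $s=|s|e^{i\theta}$ on
$M_-\setminus B$. By \eqref{eq:connection},
\begin{equation}\label{eq:phase}
  d\theta=2\pi k\,\alpha+\operatorname{Im}\frac{\nabla s}{s}.
\end{equation}

\begin{lemma}[Phase estimate]\label{lem:phase}
For large $k$, the link $B$ is nonempty, and there is a vector field $V$ on
$M_-$ that is tangent to $T$ and satisfies
\[
  \alpha(V)=1\ \text{ on }M_-,\qquad
  d\theta(V)\ge k\ \text{ on }M_-\setminus B.
\]
\end{lemma}

\begin{proof}
Fix, independently of $k$, a vector field $V_0$ tangent to $T$ with
$\alpha(V_0)=1$. Where $|s|<\eta$, the map $\nabla s|_{\xi_-}$ is invertible.
On this set let $v$ be the unique section of $\xi_-$ with
$\nabla_vs=-\nabla_{V_0}s$. Choose a smooth function
$\beta\colon M_-\to[0,1]$ equal to $1$ where $|s|\le\eta/4$ and to $0$ where
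$|s|\ge\eta/2$. Set
\[
  V=V_0+\beta v.
\]
Then $\alpha(V)=1$, and $V=V_0$ near $T$ because $|s|\ge\eta$ on $T$.
Moreover $\nabla_Vs=(1-\beta)\nabla_{V_0}s$. By \eqref{eq:phase}, we have
$d\theta(V)=2\pi k$ where $0<|s|\le\eta/4$. Elsewhere on $M_-\setminus B$,
\[
  d\theta(V)\ge2\pi k-\frac{4C\max|V_0|}{\eta}\sqrt k,
\]
which is at least $k$ when $k$ is large.

Suppose that $B$ is empty. Where $|s|<\eta$, the form
$d|s|=\operatorname{Re}(\bar s\,\nabla s)/|s|$ does not vanish, because
$\nabla s|_{\xi_-}$ is surjective. The minimum of $|s|$ on $M_-$ is therefore
at least $\eta$. For large $k$, equation \eqref{eq:phase} now shows that the
closed form $d\theta$ is positive on the Reeb field. Thus
$d\theta\wedge d\alpha$ is a volume form on $M_-$. It is also exact, which is
impossible.
\end{proof}

\section{Proof of the transport theorem}\label{sec:transport}

Using the Liouville flow, split off a thin collar $[a,b]\times M_-$ of the
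concave boundary. The remaining cobordism is again admissible, and its
concave boundary is canonically identified with $(M_-,\xi_-)$. Apply
Section~\ref{sec:divisor} to this remaining cobordism. Fix one large $k$,
together with the resulting $s$, $Z$, $B$ and $V$.

\subsection{Two circle-valued functions}

Zero is a regular value of $s$ and of its restriction to the boundary. Hence,
for some $0<\varepsilon_0<\eta$, the set $\{|s|\le\varepsilon_0\}$ in the
cobordism has a product structure
\begin{equation}\label{eq:tube}
  Z\times\{w\in\C:|w|\le\varepsilon_0\},\qquad s(z,w)=w,
\end{equation}
which restricts to product neighborhoods of the two boundary links. This set
is disjoint from $T$.

Since $T$ is null-homologous, it has a Seifert surface. The Pontryagin--Thom
construction gives a smooth map
\[
  f\colon M_-\setminus T\longrightarrow S^1
\]
that equals $e^{i\psi}$ in positively oriented tubular coordinates
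$(x,\rho e^{i\psi})$ about $T$. After a homotopy supported near $B$, and
after decreasing $\varepsilon_0$, we may assume that $f(z,w)=f(z,0)$ for
$z\in B$ and $|w|\le\varepsilon_0$.

Let $\partial_+Z=Z\cap M_+$. By Lefschetz duality and
Proposition~\ref{prop:divisor},
\[
  H^2(Z,B;\Z)\cong H_0(Z,\partial_+Z;\Z)=0.
\]
Consequently $f|_B$ extends to a smooth map $g\colon Z\to S^1$.

The components of $V$ normal to $T$ are $O(\rho)$, whereas
$|d\psi|=O(\rho^{-1})$. Thus $(d\arg f)(V)$ is bounded on $M_-\setminus T$.
Fix a positive integer $n$ with
\begin{equation}\label{eq:n}
  nk>\sup\bigl|(d\arg f)(V)\bigr|.
\end{equation}

\subsection{The cable of the divisor}

For $0<\varepsilon<\varepsilon_0$, use \eqref{eq:tube} to define
\[
  Z_n=\{(z,w):w^n=\varepsilon^ng(z)\},\qquad B_n=Z_n\cap M_-.
\]

\begin{lemma}\label{lem:cable}
For small $\varepsilon$, the surface $Z_n$ is a surface cobordism from $B_n$
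to a transverse link in $M_+$. Every component of $Z_n$ meets $M_+$, and
$\delta(Z_n)=0$.
\end{lemma}

\begin{proof}
The function $g$ has no zeros, so $Z_n$ is embedded and $Z_n\to Z$ is an
unbranched covering. We orient $Z_n$ by this covering. Each component covers
a component of $Z$, and hence meets $M_+$. The local sheets are the graphs of
$\varepsilon g^{1/n}$, which converge to $Z$ in $C^1$ as $\varepsilon\to0$.
For small $\varepsilon$ they are symplectic and have transverse boundary.
Lemma~\ref{lem:symplectic} now applies.
\end{proof}

Fix such an $\varepsilon$.

\subsection{Joining the link to the cable}

Let $\widehat M$ be obtained from $M_-$ by removing $\{|s|<\varepsilon\}$ and
replacing $T$ by its normal circle bundle. Near the latter, $(x,\rho,\psi)$
with $\rho\ge0$ are coordinates. The manifold $\widehat M$ is compact and
connected, and
\[
  \varphi=e^{in\theta}f^{-1}
\]
is a smooth map $\widehat M\to S^1$. Let $G\subset M_-$ be the image of
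$\varphi^{-1}(1)$, cooriented by $d\arg\varphi$.

\begin{proposition}\label{prop:join}
The set $G$ is an embedded surface with $\partial G=B_n\sqcup(-T)$. Every
component of $G$ meets $B_n$, and $\delta(\widehat G)=0$.
\end{proposition}

\begin{proof}
Away from $T$, Lemma~\ref{lem:phase} and \eqref{eq:n} give
\begin{equation}\label{eq:positive}
  (d\arg\varphi)(V)=n\,d\theta(V)-(d\arg f)(V)>0.
\end{equation}
On the boundary tori around $B$ and around $T$ we have, respectively,
\begin{equation}\label{eq:tori}
  \varphi=(w/\varepsilon)^n\,g(z)^{-1},
  \qquad
  \varphi=e^{i(n\theta(x)-\psi)}.
\end{equation}
Thus $\varphi$ and its restriction to $\partial\widehat M$ are submersions.
By Ehresmann's theorem, $\varphi$ is a fiber bundle.

By \eqref{eq:tori}, the fiber over $1$ meets the tori around $B$ exactly in
$B_n$. Near $T$, the implicit function theorem expresses the fiber as a graph
$\psi=\psi(x,\rho)$. Its image in $M_-$ is parametrized by
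\[
  (x,\rho)\longmapsto\bigl(x,\rho e^{i\psi(x,\rho)}\bigr),
\]
so it is a smoothly embedded collar of $T$. The argument of $\varphi$
increases along the positive meridians of $B$ and decreases along those of
$T$. Hence $\partial G=B_n\sqcup(-T)$.

Since $\widehat M$ is connected, the monodromy acts transitively on the
components of the fiber. It preserves the part of the boundary lying around
$B$. That part is nonempty by Lemma~\ref{lem:phase}, so every component of
$G$ meets $B_n$.

By \eqref{eq:positive}, the field $V$ is positively transverse to $G$ except
along $T$, where it is tangent to $G$. Add to $V$ a small positive multiple
of the positive normal field of $G$. The result is positively transverse to
both $G$ and $\xi_-$ at every point of $G$. Lemma~\ref{lem:graph} gives
$\delta(\widehat G)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Place $\widehat G$ in the collar $[a,b]\times M_-$ and set
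\[
  \Sigma=\widehat G\cup_{B_n}Z_n.
\]
The two pieces lie on opposite sides of $\{b\}\times M_-$, so $\Sigma$ is
embedded. Its lower boundary is $T$. By Proposition~\ref{prop:join} and
Lemma~\ref{lem:cable}, each of its components meets $M_+$. By
\eqref{eq:additive}, its defect is zero.
\end{proof}

\section{Proof of slice--Bennequin rigidity}\label{sec:main}

We quote two results of Iida and one of Hedden and Raoux.

\begin{theorem}[Iida]\label{thm:iida}
Let $\Phi\colon S(Y_0,\xi_0)\to S(Y_1,\xi_1)$ be a symplectomorphism.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item The $\R$-coordinate of $\Phi(t,y)$ tends to $\pm\infty$ as
$t\to\pm\infty$, uniformly in $y$.
\item If $\xi_0$ and $\xi_1$ are both overtwisted, then they are
contactomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}[Source]
Part~(i) is \cite[Proposition~3.2 and Lemma~3.3]{Iida1}; it holds because
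only the negative end has finite volume. Part~(ii) is
\cite[Theorem~1.2]{Iida1}.
\end{proof}

\begin{theorem}[Hedden--Raoux]\label{thm:HR}
If $\widehat c(\xi)\ne0$ in $\widehat{HF}(-Y;\Z/2)$, then $(Y,\xi)$ satisfies
the slice--Bennequin inequality.
\end{theorem}

\begin{proof}[Source]
This is \cite[Theorem~1]{HR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the symplectomorphism to regard the two symplectizations as a single
manifold $X$, with height functions $t_0$ and $t_1$. By
Theorem~\ref{thm:iida}(i), for large $r$ we have
$\{t_1\le0\}\subset\{t_0<r\}$, and
\[
  W=\{t_1\ge0\}\cap\{t_0\le r\}
\]
is compact. With the global primitive $\lambda=e^{t_1}\alpha_1$, it is an
admissible cobordism from $\{t_1=0\}\cong(Y_1,\xi_1)$ to
$\{t_0=r\}\cong(Y_0,\xi_0)$.

Let $F_1\subset\{t_1\le0\}$ be a surface without closed components, bounded
by a transverse link $T\subset Y_1$. Projecting $F_1$ to $Y_1$ shows that $T$
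is null-homologous. Theorem~\ref{thm:transport} gives a surface cobordism
$\Sigma\subset W$ from $T$ to a transverse link $K\subset Y_0$. The union
\[
  F_0=F_1\cup_T\Sigma\ \subset\ \{t_0\le r\}=(-\infty,r]\times Y_0
\]
is embedded and has boundary $K$. It has no closed components, since every
component of $F_1$ meets $\Sigma$ and every component of $\Sigma$ meets $K$.
Lemma~\ref{lem:product} and \eqref{eq:additive} give
\begin{align*}
  \slk(K,[F_0])+\chi(F_0)
  &=\delta(F_0)=\delta(F_1)+\delta(\Sigma)\\
  &=\slk(T,[F_1])+\chi(F_1).
\end{align*}
Translating $F_0$ by $-r$ does not affect the left-hand side. Thus every
value of $\slk+\chi$ that occurs for $\xi_1$ also occurs for $\xi_0$.
Exchanging the two indices completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ot}]
The boundary of an overtwisted disk has a transverse push-off with
self-linking number $+1$. This push-off bounds a disk with $\slk+\chi=2$. By
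Theorem~\ref{thm:main}, some surface $F_0\subset(-\infty,0]\times Y_0$ also
has $\slk+\chi=2$. If $\xi_0$ is tight, this is alternative~(ii). If $\xi_0$
is overtwisted, Theorem~\ref{thm:iida}(ii) gives alternative~(i). The two
alternatives are mutually exclusive.

The numbers $\chi$, $e_\tau$ and $c_\tau$ are multiplicative under finite
covers. In a cover of degree $d$, the preimage of $F_0$ therefore has defect
$2d>0$. By Theorem~\ref{thm:HR}, the contact invariant of the cover vanishes.
\end{proof}

\section{Liouville concordances and higher dimension}\label{sec:scope}

Theorem~\ref{thm:transport} does not use invertibility of the cobordism. It
therefore also gives a one-sided statement.

\begin{corollary}[Liouville concordances]\label{cor:concordance}
Suppose that $[0,1]\times Y$ carries the structure of a Liouville cobordism
with concave end $(Y,\xi_-)$ and convex end $(Y,\xi_+)$. If $\xi_+$ satisfies
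the slice--Bennequin inequality, then so does $\xi_-$. In particular $\xi_-$
is then tight.
\end{corollary}

\begin{proof}
Complete the cobordism. The region below each of its two boundary
hypersurfaces is diffeomorphic to $(-\infty,0]\times Y$, so
Lemma~\ref{lem:product} applies to both regions. Given a surface that
violates \eqref{eq:SB} for $\xi_-$, attach to it the surface of
Theorem~\ref{thm:transport}. By \eqref{eq:additive}, the result violates
\eqref{eq:SB} for $\xi_+$.
\end{proof}

No such obstruction exists in higher dimensions. Eliashberg and Murphy proved
that every closed contact manifold of dimension at least five is the convex
end of a smoothly trivial Liouville cobordism whose concave end is
overtwisted \cite{EM}. By Corollary~\ref{cor:concordance}, a single
three-dimensional example with tight convex end would disprove the
Hedden--Raoux conjecture.

\end{document}
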